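# Separating twists of one genus and the fundamental group of the moduli space of curves of compact type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Watanabe showed that adjoining to $\mathcal M_{g,n}$ certain separating divisors of one fixed genus $h$ gives the same relative completion as the moduli space of curves of compact type. For $2\le h\le g-2$ we prove that the fundamental groups themselves agree up to a finite kernel, which we compute for $n=0$. For all $g\ge3$ we classify the collections of divisors that give the same relative completion, and show that the least number of divisors is exactly $\max\{1,n,\binom n2\}$.

## 1. Introduction

Let $g\ge3$ and $n\ge0$. Let $\Gamma=\Gamma_{g,n}$ be the pure mapping class group of a closed surface $\Sigma_g$ with marked points $x_1,\dots,x_n$. Put $H=H_1(\Sigma_g;\mathbb Z)$. Let $\mathcal I=\mathcal I_{g,n}$ be the kernel of $\Gamma\to\mathrm{Sp}(H)$, and let $\mathcal K=\mathcal K_{g,n}$ be the subgroup generated by separating twists.

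Write $\Delta_{h,S}=\Delta_{g-h,S^c}$ for the boundary divisor whose genus-$h$ side carries the markings $S$. For a set $\mathcal D$ of such divisors, let $\mathcal M^\circ_{\mathcal D}$ be the union of $\mathcal M_{g,n}$ with their one-node loci, and let $N_{\mathcal D}$ be the normal closure of the corresponding twists. By [B1, Prop. 3.1] and [LW, Prop. 8.1],
$$Q_{\mathcal D}:=\ker\big(\pi_1^{\rm orb}(\mathcal M_{\mathcal D}^\circ)\twoheadrightarrow\pi_1^{\rm orb}(\mathcal M^c_{g,n})\big)=\mathcal K/N_{\mathcal D}.$$
Call $\mathcal D$ *complete* if this surjection induces an isomorphism of completions relative to $\mathrm{Sp}(H_{\mathbb Q})$.

**Previous results.** Luo and Watanabe [LW, Thm. 2] prove that
$$\mathcal D_{h,\le2}=\{\Delta_{h,S}:|S|\le2\}$$
is complete for $1\le h\le g-1$. It has at most $1+n+\binom n2$ members. They also show that a complete collection has at least $\binom n2$ members. They leave the minimum undetermined and make no assertion about $Q_{\mathcal D}$.

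For the discrete groups, Johnson [J1] showed that twists of genus 1 and 2 together generate $\mathcal K_g$, and [B2] extends this to marked surfaces. Chen, Chen and Lanier [CCL] determined the normal closure of a bounding pair map of given genus. To my knowledge, for $g\ge4$ it was not known whether the normal closure of a single separating twist can have finite index in $\mathcal K_g$.

**New results.**

**Theorem A.** *Let $2\le h\le g-2$.*

1. *If $\mathcal D$ contains $\Delta_{h,S}$ for some $S$, then $\mathcal I/N_{\mathcal D}$ is nilpotent.*
2. *Let $N_h\le\Gamma_g$ be the normal closure of a genus-$h$ separating twist. Put $\epsilon=\gcd(2,g-1)$ and $e=\gcd(2h+1,g+1)$. Then*
$$\mathcal K_g/N_h\;\cong\;\mathbb Z\Big/\tfrac{h(g-h)}{\epsilon}\ \oplus\ (\mathbb Z/e)^{2g^2-g-1}.$$
3. *For every $n$, the group $Q_{\mathcal D_{h,\le2}}$ is finite. It surjects onto the group in (2), with kernel of order dividing $\gcd(g,h)^n$.*

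The group in (2) is never trivial, so "finite kernel" cannot be improved to "isomorphism".

For $\Delta=\Delta_{k,S}$, let $s_i=1$ if $i\in S$ and $s_i=0$ otherwise. Define
$$d(\Delta)=k(g-k),\qquad w(\Delta)=\big(2k+1-(2g+2)s_i\big)_{i}\in\mathbb Z^n,$$
$$q(\Delta)=\big(k(2k+1)-(2g+1)k(s_i+s_j)+(2g+1)g\,s_is_j\big)_{i<j}\in\mathbb Z^{\binom n2},$$
except that $w(\Delta)=0$ if $k\in\{0,g\}$. Exchanging the two sides fixes $d$ and $q$ and changes the sign of $w$.

**Theorem B.** *Let $g\ge3$, and let $\Delta$ range over $\mathcal D$.*

1. *$\mathcal D$ is complete if and only if some $d(\Delta)$ is nonzero, the $w(\Delta)$ span $\mathbb Q^n$, and the $q(\Delta)$ span $\mathbb Q^{\binom n2}$.*
2. *If $Q_{\mathcal D}$ is finite, then the $w(\Delta)$ span $\mathbb Q^n$ and the $(d(\Delta),q(\Delta))$ span $\mathbb Q^{1+\binom n2}$. The converse holds if $\mathcal D$ contains some $\Delta_{h,S}$ with $2\le h\le g-2$.*

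Put
$$\mu(n)=\max\{1,n,\tbinom n2\},\qquad \mathcal F_h=\{\Delta_{h,S}:S\subseteq\{1,\dots,n-1\},\ |S|\le2\}.$$
Let $\mathcal E_h=\mathcal F_h\setminus\{\Delta_{h,\{1,2\}}\}$ if $n\ge3$, and $\mathcal E_h=\mathcal F_h$ otherwise. Both are subcollections of $\mathcal D_{h,\le2}$.

**Theorem C.**

1. *For $g\ge3$, the least size of a complete collection is $\mu(n)$. It is attained by $\mathcal E_h$ for every $1\le h\le g-1$.*
2. *For $g\ge4$, the least size of a collection with $Q_{\mathcal D}$ finite is $\binom n2+1$. It is attained by $\mathcal F_h$ for every $2\le h\le g-2$.*
3. *For $g\ge4$, the least size of a collection with $Q_{\mathcal D}=1$ is $\mu(n)+1$.*

By the comparison theorems of [LW, §§4, 9], B(1) and C(1) also hold for $\ell$-adic completions over any algebraically closed field. In characteristic $p$ one takes $\ell\neq p$ odd.

Theorem C(2) applies to arbitrary Betti local systems, whereas [LW, Cor. 3] concerns iterated extensions of symplectic ones. If $2\le h\le g-2$ and the monodromy around $\mathcal F_h$ is trivial, then $\mathcal K$ acts through a finite group. If moreover the coefficients have characteristic zero and all separating monodromies are unipotent, the local system extends to compact type.

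For $g\ge4$ and $h\in\{1,g-1\}$, I do not decide whether $Q_{\mathcal D_{h,\le2}}$ is finite. Proposition 5.1 reduces that question to $n=0$, and shows that the group is trivial for $g=3$.

## 2. Preliminaries

We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^xy=xyx^{-1}$. The lower and upper central series are $\gamma_i$ and $Z_i$. See [FM] for standard facts on mapping class groups.

### Pieces

A *piece* $X$ is a compact connected subsurface with one boundary component. Its *type* $(k,S)$ records its genus and the marked points it contains. We write $T_X$ for its boundary twist, $X^c$ for the complementary piece, and $\omega_X\in\Lambda^2H$ for its symplectic class. A *handle* is a piece of type $(1,\emptyset)$. The classes $\omega_A$ of handles span $\Lambda^2H$. A band sum of disjoint pieces is written $X\natural Y$.

In fundamental groups, marked points other than the base point $p$ are treated as punctures. A piece is *based* if $p\in\partial X$. Based pieces are *disjoint* if they meet only at $p$. Filling in one of the two sectors between disjoint based pieces $X,Y$ gives a based piece with boundary $\partial X\,\partial Y$ or $\partial Y\,\partial X$.

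**(S1) Full twists.** If $X=X_1\natural\cdots\natural X_l$, then, for suitable bands and a suitable order,
$$T_X=\prod_{i<j}T_{X_i\natural X_j}\prod_iT_{X_i}^{\,2-l}.$$
This is the usual factorization of the full twist in the pure braid group. For $l=3$ it is the lantern relation.

**(S2) Generators.** Let $Y=A_1\natural\cdots\natural A_l\natural Z$, where the $A_j$ are handles, $l\ge2$, and $Z$ is a disc with punctures. The pure mapping class group of $Y$ is generated by twists, each supported in some $A_j\natural A_{j+1}$ or in $A_l\natural Z$.

**(S3) Changing handles.** Let $a_1,b_1,a_2,b_2$ be standard generators of a based sum of handles $A_1\natural A_2$. Put $r=b_1^{-1}a_2$, $s=a_1b_2^{-1}$ and $c=[r,b_2]$. Then
$$[a_1,b_1][a_2,b_2]=[r,b_2]\,[c^{-1}s,\ b_2b_1b_2^{-1}],$$
and the four entries on the right form a free basis. By the Dehn–Nielsen–Baer theorem, $r,b_2$ are standard generators of a based handle $A'\subset A_1\natural A_2$, and $s\in\pi_1(A'^c)$.

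Similarly, let $z$ be a puncture loop adjacent to a handle with generators $a,b$, and put $z'=a^{-1}za$. The identity $z[a,b]=[a,z'b]z'$ shows that $a,z'b$ generate a based handle. There are two consequences.

* The fundamental group of a based piece of positive genus is generated by those of its based handles.
* In genus at least 2, boundaries of based handles normally generate the commutator subgroup. Indeed, modulo them $b_2$ commutes with $a_2$ and $r$, hence with $b_1$. By change of coordinates, loops in disjoint handles commute.

**(S4) Pushing.** Let $n=0$, and let $R$ be a piece of genus $g-m$, where $2\le m<g$. Collapse $R$ to a point $p$. Pushing $R$ defines a subgroup $\Pi_R\le\mathcal I_g$, which is a central extension
$$1\to\langle T_R\rangle\to\Pi_R\to\pi_1(\Sigma_m,p)\to1.$$
A based piece $X\subset\Sigma_m$, shrunk away from $p$, becomes a piece in $R^c$ with a band to $R$. The element
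$$\delta_X=T_{R\natural X}T_X^{-1}\in\Pi_R$$
lifts $(\partial X)^{\pm1}$, the sign depending only on conventions. By disjointness of supports, $T_{R\natural X}$ commutes with all lifts of $\pi_1X$, and $T_X$ commutes with all lifts of $\pi_1(X^c)$. The corresponding formulas hold for pushing a marked point or a boundary circle.

**(S5) Generating the Torelli group** (Church–Putman [CP], building on [P2]; see also [CEP]). There are pieces $\Sigma_I$ of genus $|I|$, indexed by nonempty $I\subseteq\{1,\dots,g\}$, with the following properties. Up to isotopy, $\Sigma_I\subseteq\Sigma_J$ for $I\subseteq J$, and $\Sigma_{\{1\}}$ is disjoint from $\Sigma_{\{2,\dots,g\}}$. The Torelli groups $\mathcal I(\Sigma_I)$ with $|I|=3$ generate $\mathcal I_g$.

### Two homomorphisms

Let $L_3(H)$ be the degree-three part of the free Lie ring on $H$. Let $\mathcal K_g^1$ be the Johnson kernel of the surface $\Sigma_g^1$ with one boundary component. With a suitable global sign, the second Johnson homomorphism $\tau_2:\mathcal K_g^1\to\mathrm{Hom}(H,L_3(H))$ satisfies
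$$\tau_2(T_X)(y)=[\omega_X,\mathrm{pr}_Xy],$$
where $\mathrm{pr}_X$ is orthogonal projection onto $H_1(X)$ [M].

Compose $\tau_2$ with the contraction
$$L_3(H)\to H,\qquad [[a,b],c]\mapsto2(a\cdot b)c-(b\cdot c)a-(c\cdot a)b.$$
A twist of genus $k$ goes to $(2k+1)\mathrm{pr}_X$. The symplectic form embeds $\Lambda^2H$ in $\mathrm{End}(H)$, taking $\omega_X$ to $\mathrm{pr}_X$. We obtain an equivariant homomorphism
$$\Phi:\mathcal K_g^1\to\Lambda^2H,\qquad \Phi(T_X)=(2k+1)\omega_X.$$
Put $W=\Lambda^2H/\mathbb Z\omega$, where $\omega$ is the symplectic class of $H$. Then $\Phi$ descends to $\phi:\mathcal K_{g,1}\to W$.

The kernel of $\mathcal K_{g,1}\to\mathcal K_g$ is $[\pi,\pi]$, where $\pi=\pi_1(\Sigma_g)$. Indeed, $\mathcal K_{g,1}$ acts trivially on $\pi/\gamma_3\pi$, whose centre is $\gamma_2\pi/\gamma_3\pi$. Conversely, $[\pi,\pi]$ is normally generated by the point pushes $\delta_A\in\mathcal K_{g,1}$ around handles. For these,
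$$\phi(\delta_A)=-(2g-1)\omega_A-3\omega_A=-(2g+2)\omega_A.\tag{1}$$

Morita [M] constructed an invariant homomorphism $\mathcal K_g^1\to\mathbb Z$ with $T_X\mapsto4k(k-1)$. Let $\mathrm{tr}:\Lambda^2H\to\mathbb Z$ be the intersection form, so that $\mathrm{tr}\,\Phi(T_X)=k(2k+1)$. A rational combination of these two homomorphisms takes the value $k(g-k)$. It kills the boundary twist and every $\delta_A$. This gives Morita's invariant homomorphism for closed surfaces,
$$d:\mathcal K_g\to\mathbb Z,\qquad d(T_X)=k(g-k).$$
Its image is $\epsilon\mathbb Z$.

### A Lie ring identity

The following is a variant of the classical calculation for 2-Engel Lie rings.

**Lemma 2.1.** *Let $H'$ be a symplectic lattice, and let $\psi:L_3(H')\to M$ and $\nu:H'\to M$ be additive. Suppose $\psi[[a,b],a]=\nu(a)$ whenever $a\cdot b=1$. Then*
$$3\psi[[a,b],y]=2\nu(y)\qquad\text{whenever } a\cdot b=1\text{ and } y\perp a,b.$$

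*Proof.* Write $\{a,b,c\}=\psi[[a,b],c]$. Comparing the pairs $(a,b+y)$ and $(a,b)$ gives $\{a,y,a\}=0$. Replacing $a$ by $a+y$ gives $\{a,y,y\}=0$. Likewise $\{b,y,y\}=0$.

Comparing $(a+y,b)$ with $(a,b)$ now gives $\{a,b,y\}-\{b,y,a\}=\nu(y)$. The same identity for the pair $(b,-a)$ reads $\{a,b,y\}-\{y,a,b\}=\nu(y)$. Add these and use the Jacobi identity. ∎

## 3. Nilpotent quotients of surface groups

**Proposition 3.1.** *Let $\Sigma$ be a closed surface of genus $m\ge4$ with finitely many punctures, possibly none. Fix a type $(k,S)$ with $2\le k\le m-1$. Let $G$ be the quotient of $\pi_1(\Sigma,p)$ by the relations $[\partial X,\pi_1X]=1$, for all based pieces $X$ of type $(k,S)$. Then $G$ is nilpotent of class at most 4.*

*Proof.* The pure mapping class group of $(\Sigma,p)$ acts on $G$. We carry out Steps 1–3 twice: once with $D$ ranging over based pieces of type $(k-1,S)$, and once with $D$ ranging over based handles. In both cases $D$ has genus at most $m-2$.

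**Step 1.** *Let $A$ be a based handle, $y\in\pi_1A$ and $\eta=\pm1$. The element $(\partial D)^\eta y(\partial D)^{-\eta}$ of $G$ is the same for all $D$ disjoint from $A$.*

If $D$ has type $(k-1,S)$, then $\partial A\,\partial D$ and $\partial D\,\partial A$ commute with $y$. Hence
$$(\partial D)^\eta y(\partial D)^{-\eta}=(\partial A)^{-\eta}y(\partial A)^{\eta},\tag{2}$$
which does not involve $D$.

For handles we use Putman's connectivity trick [P1]. Write $A^c=A_2\natural\cdots\natural A_m\natural Z$ and $c_j=\partial A_j$. Since $1\le k-1\le m-2$, for each $2\le j<m$ there is a based piece $R\supseteq A$ of type $(k-1,S)$ disjoint from $A_j\natural A_{j+1}$. The relations for $R\natural A_j$ and $R\natural A_{j+1}$ give
$$c_j^\eta yc_j^{-\eta}=(\partial R)^{-\eta}y(\partial R)^\eta=c_{j+1}^\eta yc_{j+1}^{-\eta}.$$
So $c_j^\eta yc_j^{-\eta}$ is independent of $j$.

Since $A^c$ has genus at least 3, each generator in (S2) for $A^c$ fixes $y$ and some $c_j$. Thus the whole pure mapping class group of $A^c$ fixes this element. That group is transitive on based handles in $A^c$, which proves Step 1.

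Now fix $D$, and put $\rho=\partial D$ and $v(y)=[\rho,y]$. Then
$$v(yz)=v(y)\cdot{}^yv(z).\tag{3}$$

**Step 2.** *If $y$ is a simple loop in a based handle $A$ disjoint from $D$, then $v(y)$ centralizes $\pi_1(A^c)$.*

By (S3), it suffices to show that $v(y)$ centralizes $\pi_1B$ for each based handle $B$ disjoint from $A$. By Step 1, we may move $D$ within $A^c$ without changing $v(y)$. Choose $D$ disjoint from both $A$ and $B$, in the sector between them that is next to the terminal end of $y$.

Detach $D$ from $p$ and reattach it by a thin band running along $y$. This gives a based piece $D'$ of the same type, disjoint from $B$, with $\partial D'=y\rho y^{-1}$. By Step 1 applied to $B$ with $\eta=-1$, the element $\rho(\partial D')^{-1}=v(y)$ centralizes $\pi_1B$.

**Step 3.** *For $y$ as in Step 2 and nonseparating, $v(y)\in Z_2(G)$.*

Choose $A_1\natural A_2$ disjoint from $D$, and use the notation of (S3). The loops $a_i$, $b_i$, $a_ib_i$, $b_ia_i$ and their inverses are simple in $A_i$.

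Step 2, applied to $A'$ and to $A_2$, shows that $v(b_2)$ commutes with $s=a_1b_2^{-1}$ and with $a_1$. It therefore commutes with $b_2$. By (3) and change of coordinates, $v(y)$ commutes with $y$, and $v(y^{-1})=v(y)^{-1}$, for every $y$ under consideration.

Put $\beta=v(b_1^{-1})$ and $\alpha=v(a_2)$. By (3) and Step 2, $v(r)=\beta\alpha$, and this element commutes with $s$. So its conjugates by $b_2^{-1}$ and by $a_1^{-1}$ agree:
$$\beta\cdot{}^{b_2^{-1}}\alpha={}^{a_1^{-1}}\beta\cdot\alpha.$$
Define
$$z=\beta^{-1}\cdot{}^{a_1^{-1}}\beta={}^{b_2^{-1}}\alpha\cdot\alpha^{-1}.$$
By (3),
$${}^{a_1^{-1}}\beta=v(a_1^{-1})^{-1}\,v\big((b_1a_1)^{-1}\big),\qquad {}^{b_2^{-1}}(\alpha^{-1})=v(b_2^{-1})^{-1}\,v\big((a_2b_2)^{-1}\big).$$
By Step 2, the first expression for $z$ centralizes $\pi_1(A_1^c)$ and the second centralizes $\pi_1(A_2^c)$. These two subgroups generate $G$, so $z$ is central.

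Thus $\beta$ commutes with $\pi_1(A_1^c)$ and with $b_1$, and it commutes with $a_1$ modulo the centre. Hence $\beta\in Z_2(G)$. Step 3 follows by change of coordinates.

**Step 4.** Work in $G/Z_2(G)$, and let $A$ be a based handle. Step 3 for type $(k-1,S)$, together with (2), shows that $\partial A$ centralizes $\pi_1A$. Step 3 for $D=A$, together with (S3), shows that $\partial A$ centralizes $\pi_1(A^c)$. So $\partial A\in Z_3(G)$. By (S3), $[G,G]\le Z_3(G)$. ∎

## 4. Nilpotence of the Torelli quotient

**Proposition 4.1.** *If $2\le h\le g-2$, then $[\mathcal I_g,\mathcal K_g]\le N_h$.*

*Proof.* Since $N_h=N_{g-h}$, assume $h\le g/2$. We work in $\Gamma_g/N_h$. By (S1), it suffices to show that twists of genus $j=1,2$ commute with $\mathcal I_g$. We treat $j=1$ first, and use its conclusion for $j=2$. If $j=h$ there is nothing to prove, so assume $j<h$.

Let $R$ be any piece of genus $h-j$. Put $m=g-h+j$, and let $\bar\Pi$ be the image of $\Pi_R$. For a based piece $X\subset\Sigma_m$ of genus $j$ we have $T_{R\natural X}=1$. Hence
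$$\delta_X=T_X^{-1},\quad\text{and this element centralizes the lifts of }\pi_1(X^c).\tag{4}$$
We claim that $\bar\Pi$ has class at most 2.

*Case $j=1$.* Write $\Sigma_m$ as a sum of based handles $A_1,\dots,A_m$. By (4), each $\delta_{A_i}$ with $i\ge2$ centralizes the lifts of $\pi_1A_1$. The surface relation expresses $\delta_{A_1}$ in terms of these elements and the central element $T_R$. So $\delta_{A_1}$ also centralizes those lifts, and by (4) it is central in $\bar\Pi$. Since $A_1$ was arbitrary, the claim follows from (S3).

*Case $j=2$.* Here $m\ge5$. By (4), the group $\bar\Pi/\langle T_R\rangle$ satisfies the relations of Proposition 3.1 with $k=m-2$. So $\bar\Pi$ is nilpotent. Triple commutators define a surjection
$$\psi:L_3(H_1(\Sigma_m))\to\gamma_3\bar\Pi/\gamma_4\bar\Pi.$$

For a handle $A$, the twist $T_A$ commutes with $\bar\Pi$ by the conclusion for $j=1$. By (S4), $\delta_A$ then centralizes the lifts of $\pi_1A$. Thus $\psi[\omega_A,y]=0$ for $y\in H_1(A)$, and Lemma 2.1 gives $3\psi[\omega_A,y]=0$ for $y\perp H_1(A)$.

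Now take four disjoint handles $A,B,C,A'$ and $y\in H_1(A')$. By (4), the map $\psi[\,\cdot\,,y]$ kills $\omega_A+\omega_B$, $\omega_A+\omega_C$ and $\omega_B+\omega_C$. So it kills $2\omega_A$ as well as $3\omega_A$. It follows that $\psi[\omega_A,y]=0$ for all $A$ and all $y$. Thus $\psi=0$, and nilpotence gives $\gamma_3\bar\Pi=1$.

*Conclusion in either case.* The group $\mathcal I(R^c)$ fixes $T_R$ and acts trivially on $\bar\Pi$ modulo the central subgroup $\langle T_R\rangle[\bar\Pi,\bar\Pi]$. It therefore fixes that subgroup pointwise. By (4), it commutes with $T_X$ for every piece $X\subset R^c$ of genus $j$. Hence $T_X$ commutes with $\mathcal I(Y)$ for every piece $Y\supseteq X$ of genus at most $m$.

Apply (S5), with $|I|=3$. For $j=1$ we have $m\ge3$, and $X=\Sigma_{\{1\}}$ is either contained in $\Sigma_I$ or disjoint from it. For $j=2$ we have $m\ge5$, and both $X=\Sigma_{\{1,2\}}$ and $\Sigma_I$ lie in $\Sigma_{I\cup\{1,2\}}$. In each case $T_X$ commutes with a generating set of $\mathcal I_g$. All twists of genus $j$ are conjugate, so the proposition follows. ∎

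**Proof of Theorem A(1).** It suffices to treat the normal closure $N$ of a single twist of type $(h,S)$. We induct on $n$. For $n=0$, use Proposition 4.1 and Johnson's theorem that $\mathcal I_g/\mathcal K_g$ is abelian [J3].

For $n\ge1$, exchange sides if necessary so that $n\notin S$. Consider the Birman sequence
$$1\to\pi\to\mathcal I_{g,n}\to\mathcal I_{g,n-1}\to1,\qquad\pi=\pi_1(\Sigma_g\setminus\{x_1,\dots,x_{n-1}\},x_n).$$
Let $\bar\pi$ be the image of $\pi$ in $\mathcal I_{g,n}/N$. The quotient by $\bar\pi$ is nilpotent by induction.

For a based piece $X$ of type $(h,S)$, the twist $T_X\in N$ acts on $\pi_1X$ as conjugation by $(\partial X)^{\pm1}$. It acts trivially on $\bar\pi$. So $\bar\pi$ is nilpotent by Proposition 3.1.

The group $\mathcal I_{g,n}$ fixes the puncture classes in $H_1(\pi)$ and acts trivially on the quotient $H$. So each tensor power of $H_1(\pi)$ has a finite filtration with trivial action on the graded pieces. The same then holds for each $\gamma_i\bar\pi/\gamma_{i+1}\bar\pi$. Thus $\bar\pi$ lies in a finite term of the upper central series of $\mathcal I_{g,n}/N$, and this group is nilpotent. ∎

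## 5. The finite kernel

**Proof of Theorem A(2).** By Proposition 4.1, $M=\mathcal K_g/N_h$ is an $\mathrm{Sp}(H)$-module. We write it additively.

A *summand* will mean a unimodular sublattice of $H$. Every summand $V$ is the homology of a piece, unique up to the action of $\mathcal I_g$ [J2]. The twist of this piece therefore has a well-defined class $t(V)\in M$. For orthogonal summands put
$$\langle V,V'\rangle=t(V+V')-t(V)-t(V').$$
The lantern relation says that this pairing is additive under orthogonal sums.

For a summand $Y$, let $\Lambda_0(Y)=\ker(\mathrm{tr}:\Lambda^2Y\to\mathbb Z)$. It is spanned by the differences $\omega_A-\omega_{A'}$, with $A,A'\subseteq Y$ of genus one.

**Step 1.** *There is an equivariant linear map $f:\Lambda_0(H)\to M$ such that*
$$\langle V,A\rangle-\langle V,A'\rangle=f(\omega_A-\omega_{A'})\tag{5}$$
*for all genus-one summands $V$ and $A,A'\subseteq V^\perp$.*

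Fix $V$ and a handle $R$ with homology $V$. Commutators in $\Pi_R$ define a linear map $\Lambda^2V^\perp\to M$. For a based handle $A$ with lifted generators $\tilde a,\tilde b$, we have $\delta_A=[\tilde a,\tilde b]^{\pm1}T_R^{\,i}$. By change of coordinates, the sign and the integer $i$ do not depend on $A$. So there is a linear map $f_V:\Lambda_0(V^\perp)\to M$ satisfying (5) for this $V$.

Suppose $V,V'$ lie in a genus-two summand $Z$, and $Y$ is a genus-two summand orthogonal to $Z$. Choose a summand $C\perp Y+Z$ of genus $h-2\le g-4$. For $A\subset Y$ of genus one,
$$0=t(C+V+A)=t(C+V)+t(A)+\langle C,A\rangle+\langle V,A\rangle.$$
Subtracting the same equation for $V'$ shows that $\langle V,A\rangle-\langle V',A\rangle$ is independent of $A$. Hence
$$f_V=f_{V'}\quad\text{on }\Lambda_0(Y).\tag{6}$$

Fix an orthogonal decomposition $H=V_1\oplus\dots\oplus V_g$ into genus-one summands, with symplectic classes $\omega_i$. On $\Lambda_0(V_i+V_j)$ define $f=f_{V_k}$ for any $k\ne i,j$. By (6), the choice of $k$ does not matter. These subgroups span $\Lambda_0(H)$, and the relations among them are generated by
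$$(\omega_i-\omega_j)+(\omega_j-\omega_l)+(\omega_l-\omega_i)=0.$$
The map $f$ respects these, since $k$ can be chosen outside $\{i,j,l\}$. So $f$ is well defined, and it agrees with $f_{V_k}$ on $\Lambda_0(V_k^\perp)$.

An element $\sigma\in\mathrm{Sp}(V_1+V_2)$ commutes with $f$ on $\Lambda_0(V_3^\perp)$ and on $\Lambda_0(V_4^\perp)$, by naturality. It commutes with $f$ on $\Lambda_0(V_3+V_4)$ by (6), applied to $V_1$ and $\sigma V_1$. These three subgroups span $\Lambda_0(H)$. The groups $\mathrm{Sp}(V_i+V_j)$ generate $\mathrm{Sp}(H)$, so $f$ is equivariant. This gives (5) for all $V$.

**Step 2.** *For summands $X,X'$ of the same genus $k$, with $0<k<g$,*
$$t(X)-t(X')=(k-h)f(\omega_X-\omega_{X'}).\tag{7}$$

Since the $\mathrm{Sp}(V_i+V_j)$ generate $\mathrm{Sp}(H)$, it suffices to treat $X=C+A$ and $X'=C+A'$, where $A,A'$ have genus one and lie in a genus-two summand orthogonal to $C$. By (5) and additivity,
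$$t(X)-t(X')=t(A)-t(A')+(k-1)f(\omega_A-\omega_{A'}).$$
When $C$ has genus $h-1$, the left side vanishes. Subtracting that instance gives (7).

Taking $k=g-h$ in (7) yields $(g-2h)f=0$.

**Step 3.** *We have $(2h+1)f=0$.*

Cut $\Sigma_g$ along a nonseparating curve with homology class $x$, and collapse one of the two new boundary circles to a base point. The resulting surface has free fundamental group $F$, with $H'=H_1(F)=x^\perp/\mathbb Zx$. Pushing the circle maps a central extension of $F$ to $\Gamma_g$. Splitting the extension gives a homomorphism $P:F\to\Gamma_g$. The element $P(u)$ acts on $x^\perp$ by $y\mapsto y\pm(u\cdot y)x$. All signs in this step depend only on conventions.

Let $X$ be a based piece of genus $k\in\{1,2\}$, and let $u\in\pi_1X$. By the formulas of (S4),
$$P([\partial X,u])=[T_X^{\pm1},P(u)]\in\mathcal K_g.$$
Also $P(u)\omega_X-\omega_X=\pm x\wedge u$. By (7), the class of $P([\partial X,u])$ in $M$ is $\pm(k-h)f(x\wedge u)$.

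The elements $[\partial X,u]$ normally generate $\gamma_3F$. To see this, work modulo them, and let $A,B$ be disjoint based handles. Both $\partial B$ and $\partial A\,\partial B$ centralize $\pi_1B$, so $\partial A$ does too. By (S3), each $\partial A$ is central, and the quotient has class at most 2.

Thus $P$ induces a homomorphism $\gamma_3F\to M$. Since $P(F)$ fixes every $x\wedge u$, it acts trivially on the image, so the homomorphism kills $\gamma_4F$. After adjusting the sign, we get an additive map $\psi:L_3(H')\to M$ with
$$\psi[\omega_X,u]=(k-h)f(x\wedge u)\qquad(u\in H_1(X),\ k=1,2).$$

For disjoint handles $A,B$ and $y\in H_1(B)$, comparing $X=A\natural B$ with $X=B$ gives $\psi[\omega_A,y]=f(x\wedge y)$. Lemma 2.1, with $\nu(u)=(1-h)f(x\wedge u)$, now gives
$$3f(x\wedge y)=2(1-h)f(x\wedge y).$$
For primitive $y$, the $\mathrm{Sp}(H)$-orbit of $x\wedge y$ spans $\Lambda_0(H)$. Indeed, it contains the wedges of basis vectors from different handles, and the elements $(a_i+a_j)\wedge(b_i-b_j)$. This proves Step 3.

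**Step 4: upper bound.** We have $\gcd(2h+1,g-2h)=e$, and $\Lambda_0(H)$ has rank $2g^2-g-1$. So $|\mathrm{im}f|\le e^{2g^2-g-1}$.

By (7), the class of $t(X)$ in $M/\mathrm{im}f$ depends only on the genus $k$. Call it $t_k$. By (S1),
$$t_k=\tbinom k2t_2-k(k-2)t_1.$$
In the free abelian group on $t_1,t_2$, put $\theta=(g-1)t_2-2(g-2)t_1$. The relators $t_g$ and $t_{g-1}-t_1$ are $\frac g2\theta$ and $\frac{g-2}2\theta$. They generate the same subgroup as the primitive vector $\theta/\epsilon$. The quotient by this subgroup is $\mathbb Z$, with $t_k\mapsto k(g-k)/\epsilon$. Since also $t_h=0$,
$$|M|\le\tfrac{h(g-h)}\epsilon\,e^{2g^2-g-1}.$$

**Step 5: lower bound.** The homomorphism $d/\epsilon$ maps $M$ onto $\mathbb Z/\frac{h(g-h)}\epsilon$.

By (1), the reduction of $\phi$ modulo $e$ descends to $\mathcal K_g$. It kills $N_h$ because $e\mid2h+1$. It sends $\langle V_i,V_j\rangle$ to $2(\omega_i+\omega_j)$. Using three indices, its image contains $4\omega_1$. Since $e$ is odd, equivariance shows that $M\to W/eW$ is onto.

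The integer $e$ divides both $2h+1$ and $2(g-h)+1$, so it is coprime to $h(g-h)$. Hence $M$ surjects onto $\mathbb Z/\frac{h(g-h)}\epsilon\oplus W/eW$. By Step 4, this surjection is an isomorphism. ∎

Theorem A(3) follows from A(2) and the next proposition.

**Proposition 5.1.** *Let $g\ge3$ and $1\le h\le g-1$, and write $Q_n$ for $Q_{\mathcal D_{h,\le2}}$ with $n$ marked points. Forgetting $x_n$ gives a surjection $Q_n\to Q_{n-1}$ whose kernel is cyclic of order dividing $\gcd(g,h)$. In particular, $Q_n=1$ if $g=3$.*

*Proof.* Put $N=N_{\mathcal D_{h,\le2}}$, and let $\pi$ be the group of pushes of $x_n$. The groups $\mathcal K$ and $N$ map onto their counterparts for $n-1$ points. So the kernel in question is the image of $\pi\cap\mathcal K$.

Forgetting the other points shows that $\pi\cap\mathcal K\le\ker(\pi\to H)$. The latter group is normally generated by puncture loops and handle boundaries. Puncture loops give twists of type $(0,\{i,n\})$, which lie in $N$ by the lantern relation, as in [LW, §7.4].

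By (S4), $\partial X\in N$ for every based piece $X$ of type $(h,\emptyset)$. Write the surface as $A_1\natural\cdots\natural A_g\natural Z$. Choosing $R$ of type $(h-1,\emptyset)$ disjoint from $A_j\natural A_{j+1}$ gives
$$\partial A_j=(\partial R)^{-1}=\partial A_{j+1}\quad\text{modulo }N.$$
By (S2), the common value $\zeta$ is fixed by $\Gamma$. So it is central, and every handle boundary equals $\zeta$. Finally, $\zeta^h=1$, and the surface relation gives $\zeta^g=1$.

For $g=3$ we have $\gcd(g,h)=1$, and $Q_0=1$ because there is only one separating type. ∎

## 6. Proof of Theorem B

Let $\mathfrak u$ be the Lie algebra of the prounipotent radical of the relative completion of $\Gamma$. Let $U$ be its second lower central quotient, and put
$$E=(\mathcal K/[\mathcal I,\mathcal K])\otimes\mathbb Q.$$
We use three known results.

**(a)** The group $\mathcal I$ is finitely generated, and $[\mathcal I,\mathcal I]$ is a finite-index subgroup of $\mathcal K$. See [J3], and for marked points [B1, Thm. 3.18], [H] and [LW, §5]. Hence $E=(\gamma_2\mathcal I/\gamma_3\mathcal I)\otimes\mathbb Q$. It is an algebraic $\mathrm{Sp}(H_{\mathbb Q})$-module.

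**(b)** The Malcev Lie algebra of $\mathcal I$ surjects onto $\mathfrak u$ with one-dimensional central kernel [H, Thm. 3.4]. So $E\to U$ is onto, and its kernel is a trivial module of dimension at most one. Moreover,
$$U\cong V(2\lambda_2)\oplus W_{\mathbb Q}^{\oplus n}\oplus\mathbb Q^{\binom n2}$$
by [H, Thms. 10.1, 12.6]; see [LW, §7.1]. The modules $V(2\lambda_2)$, $W_{\mathbb Q}$ and $\mathbb Q$ are absolutely irreducible and pairwise distinct.

**(c)** A collection $\mathcal D$ is complete if and only if the classes of its twists generate the module $U$ [LW, Thm. 6.3, Lem. 8.2, Prop. 8.3]. The $V(2\lambda_2)$-component of a twist of type $(k,S)$ is nonzero exactly when $0<k<g$. For the nonvanishing see [LW, §7.2]; the other twists become trivial when the markings are forgotten.

We compute the remaining components for every type.

**The $W_{\mathbb Q}$-component.** Let $\phi_i:\mathcal K\to W$ forget all points except $x_i$ and then apply $\phi$. Let $X$ have type $(k,S)$. Using the side that does not contain $x_i$, and $\omega_{X^c}=-\omega_X$ in $W$, we find
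$$(\phi_i(T_X))_i=\omega_X\otimes w(\Delta_{k,S})\in W\otimes\mathbb Z^n.\tag{8}$$
The vectors $w(\Delta_{1,\emptyset})$ and $w(\Delta_{1,\{i\}})$ span $\mathbb Q^n$. So (8) defines a surjection $E\to W_{\mathbb Q}^{\oplus n}$. By (b), it identifies the $W_{\mathbb Q}$-isotypic component of both $E$ and $U$.

**The trivial component.** First let $n=2$, and let $\chi$ be a nonzero invariant functional on $U$. Write $\chi(k,S)$ for its value on a twist of type $(k,S)$. Embed $\Sigma_g^1$ as the complement of a disc containing both marked points.

The analogue $U^1$ of $U$ for $\Sigma_g^1$ has at most a one-dimensional space of invariant functionals. Indeed, its quotient by the class of the boundary twist is $U$ for $n=1$, which has none. The functional $\mathrm{tr}\,\Phi$ factors through $U^1$, because the action on the Malcev completion of $\pi_1(\Sigma_g^1)$ extends to the relative completion. Therefore, for some $\lambda\in\mathbb Q$,
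$$\chi(k,\emptyset)=\lambda k(2k+1)\qquad(0\le k\le g).$$

By (S4), $\chi(k,\{1\})-\chi(k,\emptyset)$ is the value of $\chi$ on a product of $k$ pushes of $x_1$ around handles. These pushes are conjugate, so the difference is proportional to $k$. Since $\chi(g,\{1\})=0$, the constant of proportionality is $-\lambda(2g+1)$. Thus
$$\chi(k,\{1\})=-2\lambda k(g-k).$$
Up to exchanging sides, these are all the types. Twists span $U$, so $\lambda\ne0$. Normalizing $\lambda=1$ gives the function $q$ of the introduction.

For general $n$, forget all but two points in every possible way. This gives an invariant map $U\to\mathbb Q^{\binom n2}$ that sends a twist of type $\Delta$ to $q(\Delta)$. It is onto, since $q(\Delta_{0,\{i,j\}})=g(2g+1)\mathbf e_{ij}$, where the $\mathbf e_{ij}$ are the standard basis vectors. By (b), it identifies the trivial component of $U$.

The homomorphism $d$ is nonzero and vanishes on the types $(0,\{i,j\})$. So $(d,q):E\to\mathbb Q^{1+\binom n2}$ is onto, and by (b) it identifies the trivial component of $E$.

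**Conclusion.** A set of vectors generates a semisimple module exactly when its projections generate each isotypic component. If $V$ is absolutely irreducible, tensors $v_\alpha\otimes m_\alpha$ with $v_\alpha\ne0$ generate $V\otimes\mathbb Q^l$ exactly when the $m_\alpha$ span $\mathbb Q^l$. With (c), this proves part (1).

It also shows that the conditions in part (2) say exactly that $N_{\mathcal D}$ spans $E$. Put $G=\mathcal I/N_{\mathcal D}$. Then these conditions are equivalent to finiteness of the finitely generated abelian group $Q_{\mathcal D}/[G,Q_{\mathcal D}]$. In particular they are necessary.

For the converse, put $Q^1=Q_{\mathcal D}$ and $Q^{i+1}=[G,Q^i]$. Commutators map $G^{\rm ab}\otimes(Q^i/Q^{i+1})$ onto $Q^{i+1}/Q^{i+2}$, so all these quotients are finite. By Theorem A(1), $Q^i=1$ for large $i$. Hence $Q_{\mathcal D}$ is finite. ∎

## 7. Proof of Theorem C

**Parts (1) and (2).** The lower bounds follow from Theorem B by counting dimensions. We have $|\mathcal F_h|=\binom n2+1$ and $|\mathcal E_h|=\mu(n)$, so it remains to check the spanning conditions. Write $\mathbf 1$ for an all-ones vector.

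We have $w(\Delta_{h,\emptyset})=(2h+1)\mathbf 1$ and
$$w(\Delta_{h,\{i\}})-w(\Delta_{h,\emptyset})=-(2g+2)\mathbf e_i\qquad(i<n).$$
These vectors span $\mathbb Q^n$.

Put $\sigma_i=\sum_{j\ne i}\mathbf e_{ij}$, where $\mathbf e_{ij}=\mathbf e_{ji}$. Then
$$q(\Delta_{h,S})=h(2h+1)\mathbf 1-(2g+1)h\sum_{i\in S}\sigma_i+(2g+1)g\sum_{\{i,j\}\subseteq S}\mathbf e_{ij}.$$
The vectors $\sigma_i$ for $i<n$ and $\mathbf e_{ij}$ for $i<j<n$ form a basis of $\mathbb Q^{\binom n2}$. So the differences $q(\Delta)-q(\Delta_{h,\emptyset})$, for $\Delta\in\mathcal F_h$, span this space. Since $d$ is a nonzero constant on $\mathcal F_h$, the vectors $(d,q)$ span $\mathbb Q^{1+\binom n2}$. This proves (2), and also (1) for $n\le2$.

For $n\ge3$, the span of $q(\mathcal E_h)$ contains $\mathbf 1$ and every vector of the above basis except possibly $\mathbf e_{12}$. It contains $\mathbf e_{12}$ too, because
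$$\mathbf 1=\sum_{i<n}\sigma_i-\sum_{i<j<n}\mathbf e_{ij}.$$
This proves (1).

**Part (3), upper bound.** We refine the generating sets of [J1, B2]. Every separating curve bounds a piece, which can be chosen not to contain $x_n$ if $n\ge1$. Decompose that piece into handles and once-marked discs. By (S1), $\mathcal K$ is normally generated by the $\binom n2+2$ types
$$(1,\emptyset),\quad(2,\emptyset),\quad(1,\{i\})\ \ (i<n),\quad(0,\{i,j\})\ \ (i<j<n).$$
For $n\le2$ this number is $\mu(n)+1$.

For $n\ge3$, apply (S1) to the complement of a small disc around $x_n$. Its boundary twist is trivial, and exactly one factor in (S1) has type $(0,\{1,2\})$. So that type is redundant, which leaves $\mu(n)+1$ types.

**Part (3), lower bound.** For $n\ge3$, use part (2). For $n=0$, the image of $d$ is $\epsilon\mathbb Z$ with $\epsilon\le2$, while every divisor has $d\ge3$. So one divisor never suffices.

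Let $n\in\{1,2\}$ and suppose $N_{\mathcal D}=\mathcal K$. For a piece $X$ of genus strictly between $0$ and $g$, the class $\omega_X$ is primitive in $W$. By (8), the lattice generated by $w(\mathcal D)$ must therefore contain $w(\Delta)$ for every divisor $\Delta$.

For $n=1$, the possible values are $\pm(2k+1)$ with $0<k<g$. They generate $\mathbb Z$, but no single one does. So $|\mathcal D|\ge2$.

For $n=2$, use the basis $(1,1)$, $(-2g-2,0)$. Up to sign, the nonzero vectors $w(\Delta)$ have coordinates $(2k+1,0)$ or $(2k+1,1)$, with $0<k<g$. They generate $\mathbb Z^2$. The determinant of any two of them is either even or of the form $\pm(2k+1)$ with $k\ge1$, so it is never $\pm1$. Hence $|\mathcal D|\ge3$. ∎
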